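# Stability, Divergence and Congruence: A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokkink, van Glabbeek and Luttik gave congruence formats for stability-respecting branching bisimilarity, its two divergence-preserving refinements, and the rooted versions of all three. Their proof decomposes modal formulas to handle stability, and then transforms the transition system specification to handle divergence. We prove all six congruence theorems, under the original hypotheses, by a single bisimulation argument. It takes place in the given transition system and needs no modal logic, ruloids or oracle transitions. Negative premises are treated by one induction on well-supported proofs, and divergence by the pigeonhole principle.

**1998 ACM Subject Classification:** F.3.2 Operational semantics

## 1 Introduction

In structural operational semantics, a transition system specification (TSS) uses proof rules to turn the closed terms of a language into a labelled transition system. Reasoning about such a system componentwise requires a behavioural equivalence that is a congruence. A congruence format is a syntactic condition on the rules that guarantees this.

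Branching bisimilarity [15] abstracts from the internal action $\tau$. It can be refined by observing stability, i.e. that no $\tau$-step is possible, or divergence, i.e. that $\tau$-steps can go on forever [9]. Fokkink, van Glabbeek and Luttik [7] introduced a format, in a rooted and an unrooted variant, that covers three such refinements. It admits operators such as priority and, in the rooted variant, sequencing. Their main result is the correctness of this format, stated as six congruence theorems [7, Thms. 32, 33, 58, 60, 66 and 68].

Their proof has two layers. The first converts the TSS into ruloids, shows that this preserves the format, and decomposes the formulas of a characterising modal logic; it builds on [3, 6, 8]. Divergence does not fit this method. The second layer therefore constructs another TSS, with renamed internal steps and oracle transitions, on which the equivalences coincide. That TSS must be shown to be complete, within the format, and faithful to the original one.

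Here we prove the same six theorems without either layer. We keep their full generality: rules may have infinitely many premises, negative premises, compound terms on the left of premises, free variables, and a variable as source. No stratification or finite branching is assumed.

In the tradition of [16, 5], we close the equivalence and its rooted version under contexts, which gives relations $\mathcal B$ and $\mathcal R$. The proof then has three steps.

1. Terms related by $\mathcal R$ match each other's transitions immediately. This can be proved before anything is known about the behaviour of $\mathcal B$-related terms, and it disposes of negative premises (Sect. 3).
2. $\mathcal B$ is a branching bisimulation. A stable argument can be brought into $\mathcal R$ with its counterpart. From an unstable running argument, a rule other than a patience rule needs at most one transition, and that transition is visible (Sect. 4).
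3. Step 2 answers every $\tau$-step that is not due to a patience rule by at least one $\tau$-step. A divergence without such steps stems from a divergence of an argument, so structural induction applies (Sect. 5).

The only result about TSSs that we import is the consistency of well-supported proofs [10], which already underlies the definition of the transition system.

## 2 Preliminaries

We fix the equivalences (Sect. 2.1), the meaning of a TSS (Sect. 2.2) and the formats (Sect. 2.3). All are those of [7].

### 2.1 Branching bisimilarities

Transitions carry labels $\alpha,\beta\in A\cup\{\tau\}$, and those with a label from $A$ are *visible*. We write $\Rightarrow$ for the reflexive-transitive closure of $\xrightarrow{\tau}$ and $\Rightarrow^+$ for its transitive closure. A process is *stable* if it has no $\tau$-transition. A *divergence* of $p$ is an infinite sequence $p=p^0\xrightarrow{\tau}p^1\xrightarrow{\tau}\cdots$.

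**Definition 1.** A symmetric relation $\mathcal S$ is a *branching bisimulation* if, whenever $p\mathrel{\mathcal S}q$:

- **(T)** if $p\xrightarrow{\alpha}p'$, then either $\alpha=\tau$ and $p'\mathrel{\mathcal S}q$, or $q\Rightarrow q'\xrightarrow{\alpha}q''$ with $p\mathrel{\mathcal S}q'$ and $p'\mathrel{\mathcal S}q''$.

We consider three further conditions, each imposed on all pairs $p\mathrel{\mathcal S}q$:

- **(S)** if $p$ is stable, then $q\Rightarrow q'$ for a stable $q'$ with $p\mathrel{\mathcal S}q'$;
- **(W)** if $p$ has a divergence, then so has $q$;
- **(D)** if $p$ has a divergence $(p^k)$ with $p^k\mathrel{\mathcal S}q$ for all $k$, then $q$ has a divergence $(q^\ell)$ with $p^k\mathrel{\mathcal S}q^\ell$ for all $k,\ell$.

*Stability-respecting*, *weakly divergence-preserving* and *divergence-preserving branching bisimilarity* are the unions of all branching bisimulations satisfying (S), (W) and (D), respectively. They are written $\leftrightarrow_b^s$, $\leftrightarrow_b^{\Delta\top}$ and $\leftrightarrow_b^{\Delta}$.

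Let $\approx$ be any of these. Its *rooted* version $\simeq$ relates $p$ and $q$ if each transition $p\xrightarrow{\alpha}p'$ is answered by some $q\xrightarrow{\alpha}q'$ with $p'\approx q'$, and vice versa. The rooted versions are written $\leftrightarrow_{rb}^s$, $\leftrightarrow_{rb}^{\Delta\top}$ and $\leftrightarrow_{rb}^{\Delta}$.

These six relations are equivalences [1, 9, 14]. It is known from [14] that (D) may be traded for the following condition on pairs $p\mathrel{\mathcal S}q$:

- **(D⁺)** for each divergence $(p^k)$ of $p$ there are $k$ and $q'$ with $q\Rightarrow^+q'$ and $p^k\mathrel{\mathcal S}q'$.

The next lemma collects the standard facts about transition systems that we need. The appendix contains a proof.

**Lemma 2.**

1. If $\mathcal S$ is a branching bisimulation, $p\mathrel{\mathcal S}q$ and $p\Rightarrow p'$, then $q\Rightarrow q'$ for some $q'$ with $p'\mathrel{\mathcal S}q'$.
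2. $\leftrightarrow_b^s$, $\leftrightarrow_b^{\Delta\top}$ and $\leftrightarrow_b^{\Delta}$ are the largest branching bisimulations satisfying (S), (W) and (D⁺), respectively. In each case ${\simeq}\subseteq{\approx}$.
3. If $p\approx q$ and $p$ is stable, then $q\Rightarrow q'$ for some $q'$ with $p\simeq q'$.

### 2.2 Structural operational semantics

Terms are built from an infinite set of variables and from function symbols of finite arity. The letters $p,q$ denote closed terms, and $\vec p$ abbreviates $p_1,\dots,p_n$. We write $\sigma\theta$ for the substitution $z\mapsto\sigma(\theta(z))$.

A *literal* is positive, $t\xrightarrow{\alpha}u$, or negative, $t\overset{\alpha}{\nrightarrow}$; these two *deny* each other. A *rule* $\frac{H}{s\xrightarrow{\alpha}u}$ has a set $H$ of literals as *premises*, a *source* $s$ and a *target* $u$. A (standard) TSS is a collection of such rules over a signature.

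**Definition 3.** Let $M$ be a set of closed negative literals. An *$M$-derivation* is a well-founded tree of closed literals in which each negative node is a leaf from $M$, and each positive node forms, with its children as premises, a closed instance of a rule. We write $p\xrightarrow{\alpha}_Mp'$ if $p\xrightarrow{\alpha}p'$ is the root of an $M$-derivation.

A *well-supported proof* [10] is a well-founded tree of closed literals with the same requirement on positive nodes. For a negative node $p\overset{\alpha}{\nrightarrow}$ it requires that, for all $M$ and $p'$ with $p\xrightarrow{\alpha}_Mp'$, some child of the node denies a literal in $M$.

A TSS is *complete* if for all $p$ and $\alpha$ there is a well-supported proof of $p\overset{\alpha}{\nrightarrow}$ or of some $p\xrightarrow{\alpha}p'$. Its transitions are then the positive literals that have a well-supported proof.

In [7] the clause for negative nodes takes $M$ to be the exact set of hypotheses of a proof that may contain open terms. This is equivalent, since such a proof can be closed by a substitution and since enlarging $M$ only weakens the requirement.

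No two literals that deny each other both have a well-supported proof [10]. So in a complete TSS, the set $N$ of negative literals with a well-supported proof is the set of closed negative literals that hold in the transition system. Moreover,
$$ {\to} = {\to_N}, $$
as one sees by pruning a well-supported proof at its negative nodes, or conversely by attaching well-supported proofs to the negative leaves of an $N$-derivation. A *derivation* will mean an $N$-derivation.

### 2.3 The congruence formats

An equivalence $\sim$ is a *congruence* if $p_i\sim q_i$ for all $i$ implies $f(\vec p)\sim f(\vec q)$, for each $f$.

A TSS is in *ready simulation format* if each rule has the following shape. The source is a variable or a term $f(x_1,\dots,x_n)$ with distinct variables. The right-hand sides of the positive premises are distinct variables, which occur neither in the source nor in the left-hand side of any premise.

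Given a predicate $\Pi$ on argument positions $(f,i)$, the positions satisfying it are *$\Pi$-liquid* and the others *$\Pi$-frozen*. An occurrence of a variable in a term is $\Pi$-liquid if the path from the root to it passes only through $\Pi$-liquid positions, and $\Pi$-frozen otherwise. A variable in the source of a rule occurs there just once. We call this *source variable* liquid or frozen according to that occurrence.

The formats use two predicates $\aleph$ and $\Lambda$. Put $\Gamma=\aleph\cap\Lambda$. The *patience rules* are
$$\frac{x_i\xrightarrow{\tau}y}{f(x_1,\dots,x_i,\dots,x_n)\xrightarrow{\tau}f(x_1,\dots,y,\dots,x_n)}\qquad\text{for }\Gamma(f,i).$$

**Definition 4** [7, Defs. 20 and 21]**.** A TSS in ready simulation format is in *rooted stability-respecting branching bisimulation format* if, for some $\aleph$ and $\Lambda$, it contains all patience rules and each of its rules $\frac{H}{s\xrightarrow{\alpha}u}$ meets these conditions.

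1. All occurrences in $u$ of right-hand sides of premises are $\Lambda$-liquid.
2. All occurrences in the rule of a $\Lambda$-liquid source variable are $\Lambda$-liquid.
3. All occurrences in $H$ of an $\aleph$-frozen source variable are $\aleph$-frozen.
4. For each $\Gamma$-liquid source variable $z$:
   - (a) Unless $z$ occurs $\aleph$-liquid in a premise $w\overset{\tau}{\nrightarrow}$, it has at most one $\aleph$-liquid occurrence in $H$, and none in a negative premise.
   - (b) If $z$ occurs $\aleph$-liquid in a positive premise labelled $\tau$, then the rule is a patience rule or a *tautology* $\frac{s\xrightarrow{\tau}y}{s\xrightarrow{\tau}y}$.

The *stability-respecting branching bisimulation format* requires in addition that $\Lambda$ holds for all positions.

Condition 4(b) is phrased in [7] as: the rule is irredundantly provable from the patience rules. Since $s$ has at most one function symbol, such a proof applies one patience rule or none, which gives the two cases above. Applications of tautologies can be deleted from a derivation, so we assume that derivations contain none.

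We call a transition *impatient* if it has a derivation whose last rule is not a patience rule. All visible transitions are impatient. A transition that is not impatient is a $\tau$-step of one $\Gamma$-liquid argument, with the other arguments unchanged.

## 3 Closure under contexts

From now on we fix a complete TSS in the rooted format, with predicates $\aleph$ and $\Lambda$. We also fix any one of the three equivalences $\approx$, with rooted version $\simeq$. We define the closure relations (Sect. 3.1), show how to replay a rule on related terms (Sect. 3.2), and deal with negative premises (Sect. 3.3). This section uses neither condition 4 nor the patience rules.

### 3.1 The relations

**Definition 5.** $\mathcal B$, $\mathcal C$ and $\mathcal R$ are the least relations on closed terms such that:

1. ${\approx}\cup\mathcal C\subseteq\mathcal B$ and ${\simeq}\subseteq\mathcal R$;
2. if $p_i\mathrel{\mathcal B}q_i$ for all $i$, and $p_i\mathrel{\mathcal R}q_i$ for all $\Lambda$-frozen arguments $i$ of $f$, then $f(\vec p)\mathrel{\mathcal C}f(\vec q)$;
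3. if, besides the hypotheses of clause 2, $p_i\mathrel{\mathcal R}q_i$ for all $\aleph$-liquid arguments $i$ of $f$, then $f(\vec p)\mathrel{\mathcal R}f(\vec q)$.

All three relations are reflexive and symmetric, and $\mathcal R\subseteq\mathcal B={\approx}\cup\mathcal C$. Note that clause 3 asks only for $\mathcal B$ in arguments that are $\Lambda$-liquid and $\aleph$-frozen.

We say that $q$ *matches* a transition $p\xrightarrow{\alpha}p'$ if $q\xrightarrow{\alpha}q'$ for some $q'$ with $p'\mathrel{\mathcal B}q'$.

Let $X$ be a set of variables. For closed substitutions, $\sigma\sim_X\rho$ means that $\sigma(x)\mathrel{\mathcal B}\rho(x)$ for $x\in X$ and $\sigma(x)\mathrel{\mathcal R}\rho(x)$ for $x\notin X$. A term $t$ is *$X$-safe* if all occurrences in $t$ of variables from $X$ are $\Lambda$-liquid. A variable is *active* in $t$ if it belongs to $X$ and has an $\aleph$-liquid occurrence in $t$.

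**Lemma 6.** Let $\sigma\sim_X\rho$ and let $t$ be $X$-safe. Then $\sigma(t)\mathrel{\mathcal B}\rho(t)$. If no variable is active in $t$, then $\sigma(t)\mathrel{\mathcal R}\rho(t)$.

**Proof:** We use induction on $t$. For a variable the claims are immediate. If $t=f(t_1,\dots,t_n)$, then each $t_i$ is $X$-safe, and $t_i$ contains no variable from $X$ when $i$ is $\Lambda$-frozen. So clause 2 of Def. 5 applies. If no variable is active in $t$, then none is active in $t_i$ for $\aleph$-liquid $i$, so clause 3 applies. ∎

### 3.2 Replaying a rule

Suppose that $t$ is not a variable, and that a rule $\frac{H}{s\xrightarrow{\alpha}u}$ is applied to $\sigma(t)$ by means of a closed substitution $\kappa$, so that $\kappa(s)=\sigma(t)$. Since $s$ has at most one function symbol and no repeated variables, $t$ is an instance of $s$. Define $\theta$ by
$$\theta(s)=t,\qquad \theta(z)=\kappa(z)\ \text{ for all variables $z$ not in $s$.}$$
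Then $\kappa=\sigma\theta$. We call $\theta$ the *factor* of this rule application.

An occurrence of a variable $x$ in a term $\theta(v)$ consists of an occurrence of some variable $z$ in $v$ and an occurrence of $x$ in $\theta(z)$. It is liquid, for any predicate, iff both parts are. As $\theta(z)$ is not closed, $z$ is a source variable. So the second part also determines an occurrence of $x$ in $\theta(s)=t$, which we call its *origin*.

**Lemma 7.** In this situation, let $t$ be $X$-safe.

1. For each left-hand side $v$ in $H$, the term $\theta(v)$ is $X$-safe, and each $\aleph$-liquid occurrence in it has an $\aleph$-liquid origin. In particular, variables active in $\theta(v)$ are active in $t$.
2. Let $\sigma\sim_X\rho$, and let $\kappa(y)\mathrel{\mathcal B}q_y$ for each right-hand side $y$ in $H$. Then the rule has a closed instance with premises
$$\rho\theta(v)\xrightarrow{\beta}q_y\ \text{ for }(v\xrightarrow{\beta}y)\in H,\qquad \rho\theta(v)\overset{\beta}{\nrightarrow}\ \text{ for }(v\overset{\beta}{\nrightarrow})\in H,$$
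and with a conclusion $\rho(t)\xrightarrow{\alpha}q'$ such that $\kappa(u)\mathrel{\mathcal B}q'$.

**Proof:** 1. Take an occurrence of $x$ in $\theta(v)$, with $z$ as above. If $x\in X$, then the origin is $\Lambda$-liquid. Hence $z$ is a $\Lambda$-liquid source variable and the part within $\theta(z)$ is $\Lambda$-liquid. By condition 2, so is the part within $v$. If the occurrence is $\aleph$-liquid, then $z$ is an $\aleph$-liquid source variable by condition 3, so the origin is $\aleph$-liquid.

2\. Let $\kappa'$ send each right-hand side $y$ to $q_y$, and agree with $\rho\theta$ elsewhere. No such $y$ occurs in $s$ or in a left-hand side. So $\kappa'$ yields the stated premises and the conclusion $\rho(t)\xrightarrow{\alpha}\kappa'(u)$.

Let $Z$ consist of the right-hand sides in $H$ and the $\Lambda$-liquid source variables. Each $\theta(z)$ is $X$-safe, being closed or a subterm of $t$. If $z\notin Z$, then $\theta(z)$ is closed or sits at a $\Lambda$-frozen position of $t$, so it has no variables from $X$. Lem. 6 and the choice of the $q_y$ therefore give $\kappa\sim_Z\kappa'$. By conditions 1 and 2, $u$ is $Z$-safe. Thus $\kappa(u)\mathrel{\mathcal B}\kappa'(u)$, again by Lem. 6. ∎

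### 3.3 Negative premises

To carry a negative premise from $p$ to $q$, one has to carry transitions from $q$ back to $p$. We break this circle by approximating $N$ once from below and once from above.

**Proposition 8.** If $p\mathrel{\mathcal R}q$, then $q$ matches every transition of $p$. Hence, by symmetry, $p\overset{\alpha}{\nrightarrow}$ iff $q\overset{\alpha}{\nrightarrow}$.

**Proof:** Define
$$N^-=\{\,p\overset{\alpha}{\nrightarrow}\ \mid\ (q\overset{\alpha}{\nrightarrow})\in N\text{ for all $q$ with }p\mathrel{\mathcal R}q\,\},$$
$$N^+=\{\,p\overset{\alpha}{\nrightarrow}\ \mid\ (q\overset{\alpha}{\nrightarrow})\in N\text{ for some $q$ with }p\mathrel{\mathcal R}q\,\}.$$
Let $(M,M')$ be either $(N^-,N)$ or $(N,N^+)$. As $\mathcal R$ is reflexive and symmetric, $M\subseteq N\subseteq M'$, and
$$p\mathrel{\mathcal R}q\ \text{ and }\ (p\overset{\alpha}{\nrightarrow})\in M\quad\text{imply}\quad(q\overset{\alpha}{\nrightarrow})\in M'.\tag{1}$$

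**Claim:** If $p\mathrel{\mathcal R}q$ and $p\xrightarrow{\alpha}_Mp'$, then $q\xrightarrow{\alpha}_{M'}q'$ for some $q'$ with $p'\mathrel{\mathcal B}q'$.

**Proof of claim:** We use induction on the $M$-derivation. If $p\simeq q$, the claim follows from ${\to_M}\subseteq{\to}\subseteq{\to_{M'}}$.

Otherwise $p\mathrel{\mathcal R}q$ holds by clause 3 of Def. 5. So $p=\sigma(t)$ and $q=\rho(t)$ with $t=f(x_1,\dots,x_n)$ and $\sigma\sim_X\rho$, where $X$ consists of the $x_i$ with $i$ both $\Lambda$-liquid and $\aleph$-frozen. The term $t$ is $X$-safe and has no active variables. Let $\theta$ be the factor of the last rule application. By Lem. 7.1 and Lem. 6, $\sigma\theta(v)\mathrel{\mathcal R}\rho\theta(v)$ for each left-hand side $v$ of a premise.

For a positive premise $v\xrightarrow{\beta}y$, induction gives $\rho\theta(v)\xrightarrow{\beta}_{M'}q_y$ with $\sigma\theta(y)\mathrel{\mathcal B}q_y$. For a negative premise $v\overset{\beta}{\nrightarrow}$, (1) puts $\rho\theta(v)\overset{\beta}{\nrightarrow}$ in $M'$. Now Lem. 7.2 proves the claim.

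Next we show, by induction on well-supported proofs, that each provable positive literal has an $N^-$-derivation and that each provable negative literal lies in $N^-$. For a positive root this is immediate from the induction hypothesis for its children.

Let the root be $p\overset{\alpha}{\nrightarrow}$, and suppose that it is not in $N^-$. Then some $q$ with $p\mathrel{\mathcal R}q$ has an $\alpha$-transition. The claim for $(N,N^+)$ gives $p\xrightarrow{\alpha}_{N^+}p'$ for some $p'$. By Def. 3, the root has a child $p_1\xrightarrow{\beta}p_1'$ that denies a literal in $N^+$. So there is a $q_1$ with $p_1\mathrel{\mathcal R}q_1$ that has no $\beta$-transition. But $p_1\xrightarrow{\beta}_{N^-}p_1'$ by induction, so the claim for $(N^-,N)$ gives $q_1$ a $\beta$-transition. This is a contradiction.

Thus every transition has an $N^-$-derivation, and the proposition follows from the claim for $(N^-,N)$. ∎

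**Corollary 9.** Suppose $\mathcal B\subseteq{\approx}$. Then $\simeq$ is a congruence, and if $\Lambda$ holds for all positions, so is $\approx$.

**Proof:** By Prop. 8 and symmetry, $\mathcal R\subseteq{\simeq}$. If $p_i\simeq q_i$ for all $i$, then $f(\vec p)\mathrel{\mathcal R}f(\vec q)$. If no position is $\Lambda$-frozen and $p_i\approx q_i$ for all $i$, then $f(\vec p)\mathrel{\mathcal B}f(\vec q)$. ∎

## 4 Stability-respecting branching bisimilarity as a congruence

We now show that $\mathcal B$ is a branching bisimulation, still for any of the three choices of $\approx$. Stable and unstable arguments are treated separately (Sect. 4.1) and then combined (Sect. 4.2).

Two simple observations are used throughout. First, the patience rules let a term perform the $\tau$-steps of its $\Gamma$-liquid subterms. Second, $f(\vec p)\mathrel{\mathcal C}f(\vec q)$ remains true when pairs $(p_i,q_i)$ at $\Gamma$-liquid positions are replaced by other pairs from $\mathcal B$.

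### 4.1 Stable and unstable arguments

**Lemma 10.** If $p\mathrel{\mathcal B}q$ and $p$ is stable, then $q\Rightarrow q'$ for some $q'$ with $p\mathrel{\mathcal R}q'$.

**Proof:** We use induction on $p$. If $p\approx q$, apply Lem. 2.3. Otherwise $p=f(\vec p)\mathrel{\mathcal C}f(\vec q)=q$. For $\Gamma$-liquid $i$ the argument $p_i$ is stable, so by induction $q_i\Rightarrow q_i'$ with $p_i\mathrel{\mathcal R}q_i'$. For the other $i$, put $q_i'=q_i$. Then $q\Rightarrow f(\vec q\,')$. Each $\aleph$-liquid position is $\Gamma$-liquid or $\Lambda$-frozen, so $p\mathrel{\mathcal R}f(\vec q\,')$. ∎

For unstable arguments, the premises of a rule may interfere with each other.

**Example 11.** Let the second argument of $g$ be $\Lambda$-liquid and $\aleph$-frozen, and let all other arguments of $f$ and $g$ be $\Gamma$-liquid. The format allows the rule
$$\frac{g(x_1,x_2)\xrightarrow{a}y_1\qquad g(x_2,x_1)\xrightarrow{b}y_2}{f(x_1,x_2)\xrightarrow{c}f(y_1,y_2)}.$$
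Silent steps of the second argument of $f$, taken to enable the second premise, also change the left-hand side of the first premise.

We therefore first determine what is needed from each argument, and only afterwards let the arguments move. Fix $X$ and a closed substitution $\sigma$. Call $t$ *plain* if it is $X$-safe and, for each variable $x$ active in $t$, the process $\sigma(x)$ is unstable and $x$ has exactly one $\aleph$-liquid occurrence in $t$.

**Lemma 12.** Let $t$ be plain, and let $d$ be an impatient transition of $\sigma(t)$, which is visible if $t$ is a variable. Then there are a set $Y$ of variables active in $t$, and for each $x\in Y$ a visible transition $d_x$ of $\sigma(x)$, with the following property:

> for every $\rho$ with $\sigma\sim_X\rho$, if $\rho(x)$ matches $d_x$ for all $x\in Y$, then $\rho(t)$ matches $d$.

**Proof:** We use induction on a derivation of $d$ whose last rule is not a patience rule. If no variable is active in $t$, take $Y=\emptyset$ and apply Lem. 6 and Prop. 8. If $t$ is an active variable $x$, take $Y=\{x\}$ and $d_x=d$. In the remaining case $t$ is not a variable. Let $H$ be the set of premises of the last rule, and $\theta$ the factor of its application.

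**Claim:** Each $x\in X$ has at most one $\aleph$-liquid occurrence in all the instantiated premises $\theta(\mu)$, $\mu\in H$, together. If it has one, then that premise is positive and visible.

**Proof of claim:** Suppose $x$ has such an occurrence. By Lem. 7.1 all such occurrences have the same origin, namely the unique $\aleph$-liquid occurrence of $x$ in $t$. This origin is also $\Lambda$-liquid, so it lies in $\theta(z)$ for a $\Gamma$-liquid source variable $z$. The occurrences in question thus correspond one-to-one to the $\aleph$-liquid occurrences of $z$ in $H$.

Suppose that $z$ occurs $\aleph$-liquid in a premise $w\overset{\tau}{\nrightarrow}$. Then $x$ occurs $\Gamma$-liquid in the $X$-safe term $\theta(w)$. Since $\sigma(x)$ is unstable, so is $\sigma\theta(w)$, contrary to this premise.

So by condition 4(a), $z$ has just one $\aleph$-liquid occurrence in $H$, in a positive premise. The rule is neither a patience rule nor a tautology, so by condition 4(b) that premise is visible. This proves the claim.

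Consider a premise $\mu\in H$ with left-hand side $v$ such that some variable is active in $\theta(v)$. By the claim and Lem. 7.1, $\theta(v)$ is plain and $\sigma\theta(\mu)$ is a visible transition. Its subderivation cannot end in a patience rule. So induction supplies a set $Y_\mu$ of variables active in $\theta(v)$, and transitions $d_x$ for $x\in Y_\mu$. By the claim the sets $Y_\mu$ are pairwise disjoint. Let $Y$ be their union; its members are active in $t$ by Lem. 7.1.

Now let $\sigma\sim_X\rho$, where $\rho(x)$ matches $d_x$ for all $x\in Y$. For the premises just considered, $\rho\theta(v)$ matches $\sigma\theta(\mu)$ by the choice of $Y_\mu$. For every other premise $\mu$, with left-hand side $v$, Lem. 6 gives $\sigma\theta(v)\mathrel{\mathcal R}\rho\theta(v)$. By Prop. 8, $\rho\theta(v)$ then matches $\sigma\theta(\mu)$ if $\mu$ is positive, and $\rho\theta(\mu)$ holds if $\mu$ is negative. By Lem. 7.2, $\rho(t)$ matches $d$. ∎

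### 4.2 Correctness

**Proposition 13.** Let $p\mathrel{\mathcal B}q$ and $p\xrightarrow{\alpha}p'$. Then either $\alpha=\tau$ and $p'\mathrel{\mathcal B}q$, or
$$q\Rightarrow q'\xrightarrow{\alpha}q''\quad\text{for some $q',q''$ with } p\mathrel{\mathcal B}q'\text{ and }p'\mathrel{\mathcal B}q''.\tag{2}$$
Moreover, (2) holds whenever $p\mathrel{\mathcal C}q$ and the transition is impatient.

**Proof:** We use induction on $p$. If $p\mathrel{\mathcal C}q$ fails, then $p\approx q$, and (T) for $\approx$ suffices. So let $p=f(\vec p)\mathrel{\mathcal C}f(\vec q)=q$.

**Case 1:** The transition is not impatient. Then it is a step $p_i\xrightarrow{\tau}p_i'$ of a $\Gamma$-liquid argument. By induction, either $p_i'\mathrel{\mathcal B}q_i$, or $q_i\Rightarrow q_i'\xrightarrow{\tau}q_i''$ with $p_i\mathrel{\mathcal B}q_i'$ and $p_i'\mathrel{\mathcal B}q_i''$. The first alternative gives $p'\mathrel{\mathcal C}q$. The second gives (2), through the patience rule.

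**Case 2:** The transition is impatient. Let $t=f(x_1,\dots,x_n)$ and $\sigma(x_i)=p_i$, and put
$$X=\{x_i\mid i\text{ is $\Lambda$-liquid}\}\setminus\{x_i\mid i\text{ is $\Gamma$-liquid and $p_i$ is stable}\}.$$
Then $t$ is plain, so Lem. 12 provides $Y$ and the transitions $d_x$. Choose $q_i'$ as follows.

- If $x_i\in Y$, then $i$ is $\Gamma$-liquid and $d_{x_i}$ is a visible transition of $p_i$. By induction, $q_i\Rightarrow q_i'$ for some $q_i'$ that matches $d_{x_i}$ and satisfies $p_i\mathrel{\mathcal B}q_i'$.
- If $i$ is $\Gamma$-liquid and $p_i$ is stable, Lem. 10 gives $q_i\Rightarrow q_i'$ with $p_i\mathrel{\mathcal R}q_i'$.
- Otherwise let $q_i'=q_i$.

Put $q'=f(\vec q\,')$. Only $\Gamma$-liquid arguments have moved, so $q\Rightarrow q'$ and $p\mathrel{\mathcal C}q'$. Let $\rho$ send each $x_i$ to $q_i'$ and agree with $\sigma$ elsewhere. Then $\sigma\sim_X\rho$, and by Lem. 12 the term $q'=\rho(t)$ matches $p\xrightarrow{\alpha}p'$. This is (2). ∎

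**Theorem 14.** For a complete standard TSS in rooted stability-respecting branching bisimulation format, $\leftrightarrow_{rb}^s$ is a congruence. If the TSS is in the unrooted format, then $\leftrightarrow_b^s$ is a congruence as well.

**Proof:** Take $\approx$ to be $\leftrightarrow_b^s$. By Prop. 13, $\mathcal B$ is a branching bisimulation. It satisfies (S), because the process $q'$ from Lem. 10 is stable by Prop. 8. So $\mathcal B\subseteq{\approx}$, and Cor. 9 applies. ∎

## 5 Divergence-preserving branching bisimilarity as a congruence

In this section $\approx$ is $\leftrightarrow_b^{\Delta}$ or $\leftrightarrow_b^{\Delta\top}$. We refer to the latter as the *weak case*. Owing to the last sentence of Prop. 13, the rules need no further inspection.

**Lemma 15.** Let $p\mathrel{\mathcal B}q$, and let $(p^k)$ be a divergence of $p$. In the weak case, assume also that $q$ has no divergence. Then there are $k$ and $q'$ with $q\Rightarrow^+q'$ and $p^k\mathrel{\mathcal B}q'$.

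**Proof:** We use induction on $p$. If $p\approx q$, then (W) excludes the weak case, and in the other case (D⁺) applies by Lem. 2.2. So let $p=f(\vec p)\mathrel{\mathcal C}f(\vec q)=q$.

Let $m\le\infty$ be the number of steps of the divergence before the first impatient one. For each finite $k\le m$ we have $p^k=f(p_1^k,\dots,p_n^k)$, where $p_i\Rightarrow p_i^k$ for $\Gamma$-liquid $i$, and $p_i^k=p_i$ otherwise. By Prop. 13 and Lem. 2.1 we can choose, for each $\Gamma$-liquid $i$, a process $q_i^k$ with $q_i\Rightarrow q_i^k$ and $p_i^k\mathrel{\mathcal B}q_i^k$. Put $q_i^k=q_i$ for the other $i$. For any such choice, $q^k=f(q_1^k,\dots,q_n^k)$ satisfies
$$q\Rightarrow q^k\qquad\text{and}\qquad p^k\mathrel{\mathcal C}q^k.$$

**Case 1:** $m$ is finite. The step $p^m\xrightarrow{\tau}p^{m+1}$ is impatient, so (2) gives $q^m\Rightarrow^+q'$ with $p^{m+1}\mathrel{\mathcal B}q'$.

**Case 2:** $m=\infty$. Each step is taken by one of the finitely many $\Gamma$-liquid arguments, so some argument $i$ takes infinitely many. These steps form a divergence of $p_i$ whose states are the $p_i^k$. In the weak case $q_i$ has no divergence, as $q$ would inherit it. By induction, $q_i\Rightarrow^+q_i'$ with $p_i^k\mathrel{\mathcal B}q_i'$ for some $k$. Choosing $q_i^k=q_i'$ above yields $q\Rightarrow^+q^k$, and $p^k\mathrel{\mathcal B}q^k$. ∎

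**Theorem 16.** For a complete standard TSS in rooted stability-respecting branching bisimulation format, $\leftrightarrow_{rb}^{\Delta}$ and $\leftrightarrow_{rb}^{\Delta\top}$ are congruences. If the TSS is in the unrooted format, then $\leftrightarrow_b^{\Delta}$ and $\leftrightarrow_b^{\Delta\top}$ are congruences as well.

**Proof:** By Prop. 13, $\mathcal B$ is a branching bisimulation. If $\approx$ is $\leftrightarrow_b^{\Delta}$, then Lem. 15 says that $\mathcal B$ satisfies (D⁺).

In the weak case, suppose that $p\mathrel{\mathcal B}q$, where $p$ has a divergence and $q$ has none. Lem. 15 yields a pair $(p^k,q')$ with the same properties and with $q\Rightarrow^+q'$. Repeating this forever produces a divergence of $q$, a contradiction. So $\mathcal B$ satisfies (W).

In both cases $\mathcal B\subseteq{\approx}$ by Lem. 2.2, and Cor. 9 applies. ∎

## 6 Related work

The formats, and the statements of Thms. 14 and 16, are due to Fokkink, van Glabbeek and Luttik [7]. Theirs is the only earlier proof we know of. Several of its insights reappear here. They exploit that rooted and unrooted equivalence agree on stable processes. The three kinds of argument in Def. 5 mirror the three parts of their Prop. 31, and Lem. 12 is a semantic counterpart of the preservation of the format by ruloids [3, 7, 8]. Their Sect. 5 opens by separating divergences inherited from an argument from the others. They eliminate the latter by changing the TSS, whereas Lem. 15 answers them directly.

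To carry out that elimination, [7, Thm. 36] gives an abstract criterion for lifting a congruence format to a finer equivalence. The criterion follows quickly from its six hypotheses; the work lies in verifying them, which is done there to obtain the four results in Thm. 16. Our proof bypasses the criterion, and says nothing about other uses it may have.

Proving congruence by showing that a context closure is a bisimulation is the classical method, used for instance by Groote and Vaandrager [16]. Formats with patience rules go back to Bloom [2], and were recast with direct proofs by van Glabbeek [11]. Closest in method is Fokkink's proof for the RBB safe format [5], from which we take the idea of using two closures, one of the rooted and one of the unrooted equivalence. These formats do not address stability or divergence. Van Glabbeek, Luttik and Spaninks [13] treat $\leftrightarrow_{rb}^{\Delta}$ for one particular language with a recursion construct.

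Pairing under- and overapproximations to handle negative premises comes from Bol and Groote [4], and is also used in [5, 12]. Those proofs run through a transfinite sequence of approximations. In Prop. 8 the two fixed sets $N^-$ and $N^+$ suffice.

## 7 Conclusions

All six congruence theorems of [7] follow from one analysis of the closures in Def. 5. Each hypothesis has a definite role in it. Conditions 1–3 allow a rule to be replayed (Lem. 7), completeness transfers negative premises (Prop. 8), and condition 4 limits what a rule can ask of an unstable argument (Lem. 12). Divergence costs one more structural induction.

The proof establishes $\mathcal B={\approx}$ and $\mathcal R={\simeq}$, which says a little more than congruence. Already in the rooted format, every $\Lambda$-liquid argument respects the unrooted equivalence. If the argument is also $\aleph$-frozen, then replacing it by an equivalent process even preserves the rooted equivalence.

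Modal decomposition remains a way to discover a format from a logic. For the formats considered here, it is not needed to verify them.

## A Standard facts on branching bisimilarity

We prove Lem. 2, which concerns arbitrary transition systems. The treatment of (D) follows the ideas of [1, 14].

**Proof:** Part 1 follows from (T) by induction on the length of $p\Rightarrow p'$.

For part 2, we first show that (D) and (D⁺) define the same bisimilarity. Let $\mathcal S$ be a branching bisimulation satisfying (D), let $p\mathrel{\mathcal S}q$, and let $(p^k)$ be a divergence of $p$. If all $p^k$ are related to $q$, then (D) gives the conclusion of (D⁺). Otherwise some $p^k$ is related to $q$ while $p^{k+1}$ is not, and (T) gives it.

For the converse, consider the following weakening of (T) for pairs $p\mathrel{\mathcal S}q$, under which part 1 remains valid.

- **(T′)** If $p\xrightarrow{\alpha}p'$, then $q\Rightarrow q'$ for some $q'$ with $p\mathrel{\mathcal S}q'$, such that either $\alpha=\tau$ and $p'\mathrel{\mathcal S}q'$, or $q'\xrightarrow{\alpha}q''$ with $p'\mathrel{\mathcal S}q''$.

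Let $\mathcal E$ be the union of all symmetric relations satisfying (T′) and (D⁺). It is the largest such relation, and it is reflexive. It suffices to show that $\mathcal E$ satisfies (T) and (D). We need two properties.

*Transitivity.* We check (T′) and (D⁺) for the symmetric relation $\mathcal E\circ\mathcal E$. Let $p\mathrel{\mathcal E}q\mathrel{\mathcal E}r$. For (T′), the process $r$ follows $q\Rightarrow q'$ by part 1, and then the step $q'\xrightarrow{\alpha}q''$, if there is one, by (T′). For (D⁺), let $(p^k)$ be a divergence of $p$. Applying (D⁺) repeatedly to its tails gives a divergence of $q$ on which infinitely many states are related to some $p^k$. By (D⁺), $r\Rightarrow^+r'$ with $r'$ related to a state on this divergence. By part 1, $r'$ can follow the divergence up to one of those infinitely many states.

*Stuttering: if $p\Rightarrow r\Rightarrow p'$ and $p\mathrel{\mathcal E}p'$, then $p\mathrel{\mathcal E}r$.* Add $(p,r)$ and $(r,p)$ to $\mathcal E$. In both pairs, the second component reaches by $\Rightarrow$ a process that is $\mathcal E$-related to the first. Hence both pairs inherit (T′) and (D⁺), and by maximality they were already in $\mathcal E$.

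Now (T) follows from (T′) by transitivity. For (D), let $(p^k)$ be a divergence of $p$ within the $\mathcal E$-class of $q$. For each $r$ in that class, (D⁺) gives $r\Rightarrow^+r'$ with $r'$ in the class. By stuttering, $r$ has a $\tau$-successor in the class. So $q$ has a divergence within the class, as (D) requires.

Conditions (T), (S), (W) and (D⁺) are preserved by unions, so the first sentence of part 2 follows. The relation ${\approx}\cup{\simeq}$ satisfies the same conditions as $\approx$, because in a pair from $\simeq$ every first step is answered by exactly one step, leading into $\approx$. Hence ${\simeq}\subseteq{\approx}$.

For part 3, since $p$ is stable, (T) shows that $q\Rightarrow q'$ implies $p\approx q'$. Some such $q'$ is stable. For $\leftrightarrow_b^s$ this is (S), and in the other two cases (W) or (D⁺) rules out a divergence of $q$. For the stable processes $p$ and $q'$, condition (T) in both directions says precisely that $p\simeq q'$. ∎
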